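\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}

\title{Markov Chain Variance Estimation:\\ A Short Proof by Comparison with the Mean Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal, Prashanth and Maguluri proposed a recursive estimator of the asymptotic variance of a finite Markov chain, with a finite sample $O(\frac1n)$ bound on its mean-squared error (MSE). We give a short proof of their main theorem, in the tabular and linear function approximation settings, for constant and diminishing step sizes at once. One telescoping sum shows that the MSE equals the squared error of the averaged differential equation, up to a term of the order of the step size. That equation is triangular, and is estimated one coordinate at a time.

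The comparison is two-sided, and it reveals that the original statement needs a lower bound on the step-size constant $c_2$, in terms of a mixing parameter $\Delta$. We prove the statement as printed for $c_2\ge\Delta/40$, and with its leading factor $3$ replaced by $6$ for $c_2\ge\Delta/80$. Examples show that the factor $3$ fails at $c_2=\Delta/80$, and that no factor works below this value.
\end{abstract}

\section{Introduction}
Let $(X_k)_{k\ge0}$ be an irreducible, aperiodic Markov chain with finitely many states, and let $f$ be a function of the state with stationary mean $\bar f$. The fluctuations of $S_n:=\sum_{k<n}f(X_k)$ around $n\bar f$ are measured by the asymptotic variance
\[
\kappa(f):=\lim_{n\to\infty}\tfrac1n\operatorname{Var}(S_n).
\]
This constant determines the width of confidence intervals in Markov chain Monte Carlo, and serves as a risk measure in average reward reinforcement learning (RL).

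Agrawal, Prashanth and Maguluri \cite{APM} estimate $\kappa(f)$ from one trajectory by linear stochastic approximation (SA). Their main result \cite[Theorem 3.1, with Theorem 2.1 as its tabular case]{APM} is a finite sample bound on the MSE. Its proof has two long parts. The first bounds a quadratic form in four blocks of variables by nested minimization. The second derives a drift inequality, and unrolls it separately for each kind of step size. Our goal is a proof that needs neither part.

\subsection{Contributions}
\begin{enumerate}
\item We prove the theorem by comparing the MSE with the error of the averaged differential equation (Proposition~\ref{prop:compare}). The comparison requires only that this equation be exponentially stable. Negative definiteness is not needed, and no contracting Lyapunov function is constructed.

\item We read the decay rate off the triangular form of the equation, using three scalar differential inequalities (Lemma~\ref{lem:flow}).

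\item We show that the original statement is false when $c_2$ is too small (Section~\ref{sec:sharp}). The only hypothesis we add is $c_2\ge\Delta/80$, and this threshold cannot be lowered. Under it we obtain the smallest possible leading coefficient. Hence the proof gives the printed bound for every such instance in which that bound is true.
\end{enumerate}

\subsection{Related Literature}
A survey of estimators of $\kappa(f)$ can be found in \cite{APM}. Here we discuss methods of proof. Table~\ref{tab} compares our argument with the original one.

\begin{table}[t]
\centering\small
\caption{The two proofs}\label{tab}
\begin{tabular}{lll}
\toprule
 & \cite{APM} & This work\\
\midrule
Property of the mean matrix & negative definiteness & decay of its exponential\\
Verification & nested minimization & three scalar inequalities\\
Stochastic estimate & drift inequality & telescoping along the flow\\
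Constant and diminishing steps & unrolled separately & one summation\\
Output & upper bound & two-sided bound\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Drift arguments} Srikant and Ying \cite{SY} combine a Lyapunov function with mixing times, and \cite{ZZM} applies this approach to the average reward temporal difference (TD) learning of \cite{TV}. Mixing-time arguments of this kind lose a logarithm. It is removed in \cite{APM,HM} by means of the Poisson equation; see \cite{CM} for a survey of drift methods. Mitra \cite{Mitra} and Chandak \cite{Chandak} simplify drift proofs by showing inductively that second moments stay bounded. We use their idea at the end of Appendix~\ref{app:compare}. The role of the eigenvalues of the mean matrix in the $O(\frac1n)$ rate is analyzed in \cite{CDBM}.

\paragraph*{Comparison with the flow} Telescoping along a limiting dynamics is a classical method of weak error analysis \cite{TT}. Correcting a test function by a Poisson solution is equally classical \cite{BMP,KY}. The closest work in method is that of Allmeier and Gast \cite{AG}, who combine the two to get a uniform-in-time comparison for nonlinear SA, with a constant step size and iterates in a compact set. Proposition~\ref{prop:compare} is a linear counterpart of their Theorem 1 that allows unbounded iterates and diminishing steps. We prove it directly, and use no SA theorem from these works.

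\subsection{Setup and Asymptotic Variance}
We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm. The chain has state space $\calS$ with $|\calS|\ge2$, transition matrix $P$, stationary distribution $\pi$, and an arbitrary initial distribution. Put $D_\pi:=\operatorname{diag}(\pi)$. As in \cite{APM}, we normalize $|f|\le1$.

Let $V^*$ be the solution of $V-PV=f-\bar f\one$ that is orthogonal to $\one$, and let $\bar V^*:=\E_\pi[V^*]$. Up to a bounded term, $S_n-n\bar f$ is the martingale $\sum_{k<n}(V^*(X_{k+1})-PV^*(X_k))$. This yields the classical formula \cite[Chapter 21]{DMPS}
\begin{equation}\label{eq:kappa}
\kappa(f)=\E_\pi\big[(V^*)^2-(PV^*)^2\big]=\E_\pi\big[2fV^*-2f\bar V^*-f^2+f\bar f\big].
\end{equation}

\subsection{Linear Stochastic Approximation: Notation}\label{sec:sa}
Let $(Y_k)$ be a finite irreducible Markov chain with transition matrix $Q$, and let $H$ be a finite dimensional Euclidean space. Given linear maps $A(y):H\to H$ and vectors $b(y)\in H$, linear SA is the recursion
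\begin{equation}\label{eq:sa}
\Theta_{k+1}=\Theta_k+\alpha_k\big(A(Y_k)\Theta_k+b(Y_k)\big),\qquad \Theta_0=0.
\end{equation}
Let $A$ and $b$ be the stationary means of the coefficients, and let $\Theta^*\in H$ solve $A\Theta^*+b=0$. We call $e^{tA}$ the \emph{mean flow}. Step $n$ corresponds to the time $t_n:=\sum_{k<n}\alpha_k$.

By irreducibility, the range of $I-Q$ consists of the functions with stationary mean zero. So there are linear maps $\hat A(y):H\to H$ and vectors $\hat b(y)\in H$ with
\begin{equation}\label{eq:poisson}
\hat A(y)-Q\hat A(y)=A(y)-A,\qquad \hat b(y)-Q\hat b(y)=b(y)-b.
\end{equation}
Set $B_0:=\max_y\max\{1,\|\hat A(y)\|,\|\hat b(y)\|\}$.

\section{Variance Estimation: Tabular Setting}\label{sec:tab}

\subsection{The Algorithm}
Fix $c_1,c_2,c_3>0$, and write $f_k:=f(X_k)$. The estimator of \cite{APM} starts from zero and tracks the ingredients of \eqref{eq:kappa}:
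\begin{align*}
\bar f_{k+1}&=\bar f_k+c_1\alpha_k(f_k-\bar f_k),\\
V_{k+1}&=V_k+\alpha_k\big(f_k-\bar f_k+V_k(X_{k+1})-V_k(X_k)\big)\big(\mathbf e_{X_k}-\one/|\calS|\big),\\
\bar V_{k+1}&=\bar V_k+c_2\alpha_k\big(V_k(X_k)-\bar V_k\big),\\
\kappa_{k+1}&=\kappa_k+c_3\alpha_k\big(2f_kV_k(X_k)-2f_k\bar V_k-f_k^2+f_k\bar f_k-\kappa_k\big).
\end{align*}
Here $\mathbf e_s$ is a standard basis vector. This is an instance of \eqref{eq:sa}, with $Y_k=(X_k,X_{k+1})$, $\Theta_k=(\bar f_k,V_k,\bar V_k,\kappa_k)$ and $\Theta^*=(\bar f,V^*,\bar V^*,\kappa(f))$.

\subsection{Convergence Rates}
Define
\[
\Delta:=\min\{v^TD_\pi(I-P)v:\ \|v\|=1,\ v\perp\one\},\qquad \eta:=(c_1^2+5+2c_2^2+10c_3^2)^{1/2}.
\]
The conditions imposed in \cite{APM} on the step-size constants are
\begin{equation}\label{eq:C}
\begin{gathered}
c_1\ge\frac1{2\Delta}+\frac\Delta2,\qquad \frac5{249}(5-2\sqrt2)\Delta\le c_3\le\frac5{249}(5+2\sqrt2)\Delta,\\
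c_3-\frac{498c_3^2}{7\Delta}+\frac{7\Delta}{498}\le c_2\le-3c_3+\frac5{83}\sqrt{498c_3\Delta-17\Delta^2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:tab}
Assume \eqref{eq:C} and $c_2\ge\Delta/80$. Let $B\ge3000B_0$, and set
\[
\xi_1:=\begin{cases}3(1+\|\Theta^*\|)^2,&c_2\ge\Delta/40,\\ 6(1+\|\Theta^*\|)^2,&\text{otherwise},\end{cases}
\qquad \xi_2:=112B(1+\|\Theta^*\|)^2.
\]
\begin{enumerate}
\item[(a)] If $\alpha_k=\alpha<\min\big\{\frac{40}\Delta,\frac1{28B(1+20\eta^2/\Delta)}\big\}$, then for every $n\ge1$,
\[
\E\|\Theta_n-\Theta^*\|^2\le\xi_1\Big(1-\frac{\Delta\alpha}{40}\Big)^n+\frac{20\xi_2\alpha\eta^2}\Delta+\xi_2\alpha.
\]
\item[(b)] If $\alpha_k=\frac\alpha{k+h}$, where $\alpha>\frac{40}\Delta$ and
$h\ge\max\big\{1+\frac{\alpha\Delta}{40},\,1+28B\big(\frac{20\eta^2\alpha}\Delta+\alpha+\frac{20}\Delta\big)\big\}$,
then for every $n\ge0$,
\[
\E\|\Theta_n-\Theta^*\|^2\le\xi_1\Big(\frac h{n+h}\Big)^{\frac{\alpha\Delta}{40}}+\frac{5\xi_2e^2\eta^2(20+\Delta)\alpha^2}{(n+h)(\alpha\Delta-40)}+\frac{\xi_2\alpha}{n+h}.
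\]
\end{enumerate}
Both bounds remain true with $\xi_1$ replaced by $\xi_*:=\sup_{t\ge0}e^{\Delta t/40}\|e^{tA}\Theta^*\|^2\le\xi_1$.
\end{theorem}

Part (b) gives $\E[(\kappa_n-\kappa(f))^2]=O(\frac1n)$. The theorem is a special case of Theorem~\ref{th:lfa} below.

\begin{remark}
The statement in \cite{APM} leaves the constant $B>1$ unspecified, and the argument there takes it to be the Poisson bound $B_0$. Our choice is a fixed numerical multiple of $B_0$, so the dependence on the chain and on $c_1,c_2,c_3$ is the same.
\end{remark}

\section{Variance Estimation: Linear Function Approximation}\label{sec:lfa}
Let $\Phi\in\R^{|\calS|\times d}$ have full column rank, with rows $\phi(s)^T$ of norm at most $1$. Let $E$ be the orthogonal complement of $\{\theta:\Phi\theta\text{ is constant}\}$, and let $\Pi$ be the orthogonal projection onto $E$. We take $E\ne\{0\}$, which is needed for $\Delta$ to be defined below.

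\subsection{The Algorithm}
Write $\phi_k:=\phi(X_k)$. The estimator of \cite{APM} is now \eqref{eq:sa} on $H=\R\times E\times\R\times\R$, with $\Theta_k=(\bar f_k,\theta_k,\widetilde V_k,\kappa_k)$ and
\begin{equation}\label{eq:matrix}
A(Y_k)=\begin{bmatrix}
-c_1&0&0&0\\
-\Pi\phi_k&\Pi\phi_k(\phi_{k+1}-\phi_k)^T&0&0\\
0&c_2\phi_k^T&-c_2&0\\
c_3f_k&2c_3f_k\phi_k^T&-2c_3f_k&-c_3
\end{bmatrix},\qquad
b(Y_k)=\begin{bmatrix}c_1f_k\\ f_k\Pi\phi_k\\0\\-c_3f_k^2\end{bmatrix}.
\end{equation}
The chain $Y_k=(X_k,X_{k+1})$ is irreducible on $\{(s,s'):P(s,s')>0\}$. Summing the squares of the entries gives $\|A(y)\|,\|b(y)\|\le\eta$.

\subsection{Convergence Rates}
Let $N:=\Phi^TD_\pi(I-P)\Phi$ and $\Delta:=\min\{\theta^TN\theta:\theta\in E,\ \|\theta\|=1\}$. By stationarity,
\[
\theta^TN\theta=\tfrac12\E_\pi\big[((\phi_1-\phi_0)^T\theta)^2\big],
\]
which vanishes only if $\Phi\theta$ is constant. Hence $0<\Delta\le2$.

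The range of $N$ and the vector $\Phi^TD_\pi(f-\bar f\one)$ lie in $E$, because $\pi^T(I-P)=0$ and $\pi^T(f-\bar f\one)=0$. Since $N$ is injective on $E$, the projected Bellman equation $N\theta=\Phi^TD_\pi(f-\bar f\one)$ has a unique solution $\theta^*\in E$. Put
\[
\widetilde V:=\E_\pi[\phi^T\theta^*],\qquad
\kappa^*:=\E_\pi\big[2f\phi^T\theta^*-2f\widetilde V-f^2+f\bar f\big],\qquad
\Theta^*:=(\bar f,\theta^*,\widetilde V,\kappa^*).
\]
These definitions are the four rows of $A\Theta^*+b=0$.

\begin{theorem}\label{th:lfa}
Theorem~\ref{th:tab} holds for the estimator \eqref{eq:matrix}, with $\Delta$ and $\Theta^*$ as just defined.
\end{theorem}

For $\Phi=I$ we have $E=\one^\perp$, $\Pi\phi_k=\mathbf e_{X_k}-\one/|\calS|$, $\theta^*=V^*$ and, by \eqref{eq:kappa}, $\kappa^*=\kappa(f)$. This gives Theorem~\ref{th:tab}. The RL versions in \cite{APM} are the same two statements for the chain of state-action pairs.

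\subsection{Proof of Theorem~\ref{th:lfa}}
Step 1 is deterministic and bounds the mean flow. Step 2 transfers that bound to the iterates.

\subsubsection{Step 1: Decay of the Mean Flow}
Averaging \eqref{eq:matrix}, the equation $z'=Az$ for $z=(u,\theta,v,\kappa)\in H$ reads
\begin{equation}\label{eq:flow}
\begin{aligned}
u'&=-c_1u,&\theta'&=-u\,\Pi\E_\pi[\phi]-N\theta,\\
v'&=c_2\big(\E_\pi[\phi]^T\theta-v\big),\qquad&\kappa'&=c_3\big(\bar fu+2\E_\pi[f\phi]^T\theta-2\bar fv-\kappa\big).
\end{aligned}
\end{equation}
The system is block triangular. So, for any positive $c_1,c_2,c_3$, every eigenvalue of $A$ on $H$ has real part at most $-\min\{c_1,\Delta,c_2,c_3\}$. This already gives exponential decay. The next lemma, proved in Appendix~\ref{app:flow}, supplies the particular constants in the theorem.

\begin{lemma}\label{lem:flow}
Assume \eqref{eq:C} and $c_2\ge\Delta/80$. Then $\|e^{tA}\|^2\le12e^{-\Delta t/40}$ on $H$ for all $t\ge0$, and $\xi_*\le6\|\Theta^*\|^2$. If $c_2\ge\Delta/40$, then $\xi_*\le3\|\Theta^*\|^2$.
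\end{lemma}

\subsubsection{Step 2: Comparing the MSE with the Mean Flow}
Both kinds of step size satisfy
\begin{equation}\label{eq:steps}
1/\alpha_{k+1}=1/\alpha_k+\beta,
\end{equation}
with $\beta=0$ in (a) and $\beta=1/\alpha$ in (b). The following result is proved in Appendix~\ref{app:compare}.

\begin{proposition}\label{prop:compare}
In the setting of Section~\ref{sec:sa}, let $\eta\ge1$ bound all $\|A(y)\|$ and $\|b(y)\|$, and put $M:=B_0\eta^2$. Suppose that $\|e^{tA}\|^2\le Ke^{-\lambda t}$ for all $t\ge0$, that \eqref{eq:steps} holds with $0\le\beta<\lambda\le1$, and that $0<\alpha_0\le\lambda/(280KM)$. Then, for every $n\ge0$,
\[
\Big|\,\E\|\Theta_n-\Theta^*\|^2-\|e^{t_nA}\Theta^*\|^2\Big|\le1120K^2M(1+\|\Theta^*\|)^2\frac{\alpha_n}{\lambda-\beta}.
\]
\end{proposition}

By Lemma~\ref{lem:flow} we may take $K=12$ and $\lambda=\Delta/40$. In both parts of the theorem $\beta<\lambda$ and $\alpha_0\le\lambda/(14B\eta^2)$, so the proposition applies. As $1120\cdot12^2B_0\le56B$, it gives
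\begin{equation}\label{eq:master}
\E\|\Theta_n-\Theta^*\|^2\le\xi_*e^{-\lambda t_n}+\frac{\xi_2\eta^2\alpha_n}{2(\lambda-\beta)}.
\end{equation}

In (a), the last term equals $20\xi_2\alpha\eta^2/\Delta$. With $x=\lambda\alpha\le1$, we have $e^{-nx}-(1-x)^n\le ne^{-(n-1)x}x^2/2\le x$. So replacing $e^{-\lambda t_n}$ by $(1-\lambda\alpha)^n$ costs at most $\xi_*\lambda\alpha\le\xi_2\alpha$.

In (b), the last term equals $20\xi_2\eta^2\alpha^2/((n+h)(\alpha\Delta-40))$. Also $t_n\ge\alpha\log\frac{n+h}h$, so $e^{-\lambda t_n}\le(\frac h{n+h})^{\lambda\alpha}$.

This proves both bounds with $\xi_*$, and $\xi_*\le\xi_1$ by Lemma~\ref{lem:flow}.\qed

\begin{remark}\label{rem:any}
The $O(\frac1n)$ rate needs neither \eqref{eq:C} nor Lemma~\ref{lem:flow}. By triangularity and Proposition~\ref{prop:compare}, it holds for all positive $c_1,c_2,c_3$, provided that $\alpha>1/\min\{1,2c_1,2\Delta,2c_2,2c_3\}$ and $h$ is large enough.
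\end{remark}

\section{Necessity of the Condition on $c_2$}\label{sec:sharp}
In \cite{APM}, bounds (a) and (b) are asserted with the factor $3$ under \eqref{eq:C} alone. The argument relies on \cite[Lemma 3.3]{APM}, which claims that $-z^TAz>\Delta/20$ for all unit vectors $z\in H$. But $z=(0,0,1,0)$ gives the value $c_2$, and \eqref{eq:C} forces $c_2\le4\Delta/83<\Delta/20$ (see Appendix~\ref{app:flow}). We now show that the statement itself must be amended. Nothing in this section is used to prove Theorem~\ref{th:lfa}.

\begin{proposition}\label{prop:sharp}
Let $c_1,c_2,c_3>0$. If (a) or (b) holds with some finite constants $\xi_1$ and $B$ that do not depend on the step sizes, then $\xi_1\ge\xi_*$.
\end{proposition}
\begin{proof}
By triangularity, Proposition~\ref{prop:compare} applies with some $K$ and $\lambda$. Fix $t>0$. For (a), take $\alpha=t/n$ and let $n\to\infty$. For (b), fix $\alpha>\max\{40/\Delta,1/\lambda\}$, let $n$ be the first index with $t_n\ge t$, and let $h\to\infty$; then $t_n$ and $\alpha\log\frac{n+h}h$ both tend to $t$. In either case the MSE tends to $\|e^{tA}\Theta^*\|^2$, while the asserted bound tends to $\xi_1e^{-\Delta t/40}$.
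\end{proof}

In both examples below, the $X_k$ are i.i.d.\ on two states, $c_1=\frac1{2\Delta}+\frac\Delta2$, and $c_3=\Delta/20$. The interval allowed for $c_2/\Delta$ by \eqref{eq:C} then contains $[-0.11,0.019]$. So every $c_2\in(0,\Delta/80]$ is admissible.

\paragraph*{No factor works for $c_2<\Delta/80$} Take the tabular estimator with $\pi=(\frac34,\frac14)$ and $f=(-\frac13,1)$. Then $\bar f=0$, $V^*=(-\frac23,\frac23)$ and $\bar V^*=-\frac13$. Since $E$ is a line, the solution of \eqref{eq:flow} from $\Theta^*$ has $u=0$ and $\theta=e^{-\Delta t}V^*$. Hence $v'\le-c_2v$, and so $v(t)\le-\frac13e^{-c_2t}$. For $c_2<\Delta/80$ this gives $\xi_*=\infty$.

\paragraph*{The factor $3$ fails at $c_2=\Delta/80$} Take $\pi$ uniform, $d=1$, $f=(1,1-\epsilon)$ and $\Phi=(1,1-\epsilon^2)^T$. Then $\theta^*=1/\epsilon$, $\widetilde V=1/\epsilon-\epsilon/2$ and $\kappa^*=\epsilon^2/4$. So $\epsilon\Theta^*\to(0,1,1,0)$ as $\epsilon\to0$. By the uniform bound in Lemma~\ref{lem:flow}, $\epsilon e^{tA/\Delta}\Theta^*$ has the same limit as $e^{tA/\Delta}(0,1,1,0)$. This limit has $u=0$ and solves
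\[
\theta'=-\theta,\qquad v'=\tfrac1{80}(\theta-v),\qquad\kappa'=\tfrac1{20}(2\theta-2v-\kappa).
\]
For this solution, $e^{t/80}(v,\kappa)\to\frac{80}{79}(1,-\frac83)$ as $t\to\infty$. Thus $\liminf_{\epsilon\to0}\epsilon^2\xi_*>8$, whereas $\epsilon^2(1+\|\Theta^*\|)^2\to2$. For small $\epsilon$, the factor must therefore exceed $4$.

\section{Conclusions and Future Work}
The finite sample behavior of the estimator of \cite{APM} follows from two facts: its MSE tracks the mean flow, and that flow is triangular. We have not optimized the multiple of $B_0$, nor determined the best universal factor for $\Delta/80\le c_2<\Delta/40$. The proof uses uniform bounds on the Poisson solutions, and removing them is a natural question for infinite state spaces.

\appendix

\section{Comparison with the Mean Flow: Proof of Proposition~\ref{prop:compare}}\label{app:compare}
We run the algorithm for $k$ steps and follow the mean flow for the remaining time. After a Poisson correction, the expected squared error of this hybrid changes by only $O(\alpha_k^2)$ when $k$ increases by one.

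Let $\calF_k:=\sigma(Y_0,\dots,Y_k)$ and $R:=1+\|\Theta^*\|$. Put $G(y,\Theta):=\hat A(y)\Theta+\hat b(y)$ and
\[
x_k:=\Theta_k-\Theta^*,\qquad s_k:=R+\|x_k\|,\qquad g_k:=A(Y_k)\Theta_k+b(Y_k),\qquad G_k:=G(Y_k,\Theta_k).
\]
Note that $K\ge1$ and $\alpha_k\eta\le1$. Thus $\|g_k\|\le\eta s_k$, $\|G_k\|\le B_0s_k$ and $s_{k+1}\le2s_k$.

\paragraph*{One step} Define the deviation from the flow, without and with the correction:
\begin{align*}
d_k&:=x_{k+1}-e^{\alpha_kA}x_k=\alpha_k(g_k-Ax_k)-(e^{\alpha_kA}-I-\alpha_kA)x_k,\\
D_k&:=d_k+\alpha_{k+1}G_{k+1}-\alpha_ke^{\alpha_kA}G_k.
\end{align*}
We have $\|e^{\alpha_kA}-I-\alpha_kA\|\le\alpha_k^2\eta^2$, so $\|d_k\|\le3\alpha_k\eta s_k$. Since $G_{k+1}=G(Y_{k+1},\Theta_k)+\alpha_k\hat A(Y_{k+1})g_k$,
\begin{align*}
D_k={}&\alpha_k\big[g_k-Ax_k+G(Y_{k+1},\Theta_k)-G_k\big]\\
&-(e^{\alpha_kA}-I-\alpha_kA)x_k+\alpha_k^2\hat A(Y_{k+1})g_k-(\alpha_k-\alpha_{k+1})G_{k+1}+\alpha_k(I-e^{\alpha_kA})G_k.
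\end{align*}
By \eqref{eq:poisson} and $Ax_k=A\Theta_k+b$, the first line has conditional mean zero given $\calF_k$. As $0\le\alpha_k-\alpha_{k+1}\le\alpha_k^2$, the four terms in the second line give
\[
\big\|\E[D_k\mid\calF_k]\big\|\le(\eta^2+B_0\eta+2B_0+2B_0\eta)\alpha_k^2s_k\le6M\alpha_k^2s_k.
\]

\paragraph*{Telescoping} Fix $n$, and let $m_n:=\max_{k\le n}\E[s_k^2]<\infty$. For $k\le n$ put $T_k:=e^{(t_n-t_k)A}$ and $w_k:=e^{-\lambda(t_n-t_k)}$. Then $\|T_k\|^2\le Kw_k$, and $w_k$ increases to $w_n=1$. Define
\[
p_k:=T_kx_k,\qquad q_k:=\alpha_kT_kG_k,\qquad L_k:=\|p_k\|^2+2\langle p_k,q_k\rangle.
\]
The increments of $p_k$ and of $p_k+q_k$ are $T_{k+1}d_k$ and $T_{k+1}D_k$. Therefore
\[
L_{k+1}-L_k=2\langle p_k,T_{k+1}D_k\rangle+\big\langle T_{k+1}d_k,\,T_{k+1}(d_k+2\alpha_{k+1}G_{k+1})\big\rangle.
\]
Conditioning the first term on $\calF_k$ and using the one-step bounds,
\begin{equation}\label{eq:increment}
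\big|\E[L_{k+1}-L_k]\big|\le K\big(12M+3\eta(3\eta+4B_0)\big)m_n\alpha_k^2w_{k+1}\le33KMm_n\alpha_k^2w_{k+1}.
\end{equation}

The weights telescope too. From $w_k\le w_{k+1}/(1+\lambda\alpha_k)$, $\alpha_{k+1}=\alpha_k/(1+\beta\alpha_k)$ and $\lambda\alpha_k\le1$, we get
\[
w_{k+1}-w_k\ge\frac\lambda2\alpha_kw_{k+1},\qquad
\alpha_{k+1}w_{k+1}-\alpha_kw_k\ge\frac{\lambda-\beta}4\alpha_k^2w_{k+1}.
\]
Summing these over $k<n$ shows that $\alpha_0w_0\le\alpha_n$ and
\[
\sum_{k<n}\alpha_k^2w_{k+1}\le\sigma_n:=\min\Big\{\frac{2\alpha_0}\lambda,\frac{4\alpha_n}{\lambda-\beta}\Big\}.
\]
At the endpoints, $p_n=x_n$ and $p_0=-e^{t_nA}\Theta^*$. For $k\in\{0,n\}$, the correction $2\langle p_k,q_k\rangle$ has expected absolute value at most $2KB_0m_n\alpha_n\le KMm_n\sigma_n$. Summing \eqref{eq:increment} therefore gives
\begin{equation}\label{eq:two}
\Big|\,\E\|x_n\|^2-\|e^{t_nA}\Theta^*\|^2\Big|\le35KMm_n\sigma_n.
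\end{equation}

\paragraph*{Bounding $m_n$} Apply \eqref{eq:two} at every index $k\le n$, with $m_k\le m_n$ and $\sigma_k\le2\alpha_0/\lambda$. Since $s_k^2\le2R^2+2\|x_k\|^2$,
\[
m_n\le2R^2+2KR^2+\frac{140KM\alpha_0}\lambda m_n\le4KR^2+\frac{m_n}2.
\]
So $m_n\le8KR^2$. Substituting this and $\sigma_n\le4\alpha_n/(\lambda-\beta)$ in \eqref{eq:two} completes the proof.\qed

\section{Constants for the Mean Flow: Proof of Lemma~\ref{lem:flow}}\label{app:flow}
Put $a_2:=c_2/\Delta$ and $a_3:=c_3/\Delta$. Apply $\sqrt x\le(x+j^2)/(2j)$, with $j=5$ and $j=7$, to the last inequality in \eqref{eq:C}. This gives $a_2\le\frac4{83}$ and $7a_2+6a_3\le\frac{80}{83}$. Together with the lower bounds on $c_2$ and $c_3$, we obtain
\[
\tfrac1{80}\le a_2\le\tfrac1{20},\qquad\tfrac1{25}\le a_3\le\tfrac2{13}.
\]

\paragraph*{Three scalar inequalities} Rescale time, writing $z(t)=e^{tA/\Delta}z_0=(u,\theta,v,\kappa)$, and let $r:=(u^2+\|\theta\|^2)^{1/2}$. Primes denote right derivatives, and the subscript $0$ denotes initial values. Since $|u|\|\theta\|\le\frac{u^2}{2\Delta}+\frac\Delta2\|\theta\|^2$, the condition on $c_1$ gives
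\[
-c_1u^2+|u|\|\theta\|-\Delta\|\theta\|^2\le-\tfrac\Delta2r^2.
\]
Also $|u|+2\|\theta\|\le\sqrt5\,r\le\frac94r$. Hence \eqref{eq:flow} implies
\[
r'\le-\tfrac12r,\qquad|v|'\le a_2(r-|v|),\qquad|\kappa|'\le a_3\big(\tfrac94r+2|v|-|\kappa|\big).
\]
Set $W:=(1-2a_2)|v|+2a_2r$ and $Z:=r+|\kappa|$. Then $\|z\|^2\le v^2+Z^2$, and, using $a_3\le\frac2{13}$,
\[
W'\le-a_2W,\qquad|v|'\le\tfrac12(W-|v|),\qquad Z'\le a_3(2|v|-Z).
\]
If $y'\le c(Ce^{-\mu t}-y)$ with $c>\mu$, integration gives $y(t)\le\max\{y_0,\frac{cC}{c-\mu}\}e^{-\mu t}$. We apply this to $|v|$ with $\mu=\min\{a_2,\frac1{40}\}$, and then to $Z$ with $\mu=\frac1{80}$. With $\rho:=\frac{20}{19}\max\{|v_0|,W_0\}$, the result is
\[
|v(t)|\le\rho\,e^{-\min\{a_2,1/40\}t},\qquad Z(t)\le\max\{Z_0,3\rho\}e^{-t/80}.
\]
Consequently,
\begin{equation}\label{eq:decay}
e^{t/40}\|z(t)\|^2\le\max\{\rho^2+Z_0^2,\ 10\rho^2\}.
\end{equation}
As $\rho^2\le\frac{10}9\|z_0\|^2$ and $Z_0^2\le2\|z_0\|^2$, this proves the operator bound.

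For $z_0=\Theta^*$ we have $|v_0|=|\widetilde V|\le\|\theta^*\|\le r_0$. Thus $\max\{|v_0|,W_0\}\le\frac9{10}|v_0|+\frac1{10}r_0$, and
\begin{equation}\label{eq:rho}
\rho^2\le v_0^2+\tfrac19r_0^2\le\tfrac59\|\Theta^*\|^2.
\end{equation}
Now \eqref{eq:decay} gives $\xi_*\le6\|\Theta^*\|^2$.

\paragraph*{The factor $3$} Let $a_2\ge\frac1{40}$, so that $v^2\le\rho^2e^{-t/20}$. Put $p:=e^{-t/40}$ and $q:=e^{-(a_3-1/40)t}$. Integrating $(Z^2)'\le a_3(4v^2-Z^2)$ gives
\[
e^{t/40}\|z(t)\|^2\le p\rho^2+qZ_0^2+4\rho^2a_3\int_0^te^{t/40-a_3(t-s)-s/20}\,ds\le p\rho^2+qZ_0^2+4\rho^2(1-pq).
\]
For the second inequality, the exponent runs linearly over a subinterval of $[-a_3t,0]$ with the same midpoint. By convexity, the average of the exponential over it is at most the average over $[-a_3t,0]$.

The last expression is affine in each of $p,q\in[0,1]$. Checking the four corners bounds it by $\max\{5\rho^2,4\rho^2+Z_0^2\}$. By \eqref{eq:rho}, $5\rho^2\le3\|\Theta^*\|^2$. Finally, $Z_0^2\le\frac32r_0^2+3\kappa_0^2$ and $|v_0|\le r_0$, so
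\[
4\rho^2+Z_0^2\le4v_0^2+2r_0^2+3\kappa_0^2\le3\|\Theta^*\|^2.
\]
Hence $\xi_*\le3\|\Theta^*\|^2$.\qed

\end{document}
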